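\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\SMW}{\mathsf{SMW}}
\newcommand{\TW}{\mathsf{TW}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\pOMQ}{\text{\rm p-OMQ}}
\newcommand{\pCSP}{\text{\rm p-CSP}}

\title{A Short Proof of the Fixed Parameter Tractability Criterion for Query Evaluation over Guarded TGDs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Feier proved that, under the Exponential Time Hypothesis, a recursively enumerable class of ontology mediated queries (OMQs) based on guarded TGDs and unions of conjunctive queries is fixed-parameter tractable exactly when it has bounded semantic submodular width. No bound on arities is assumed. We give a short proof of this theorem. It is organised around \emph{gadgets}, which translate constraint satisfaction instances on a given hypergraph into databases for a given OMQ. Two extremal choices show that the only query matches that matter are those whose hypergraph has a gadget. If these hypergraphs have unbounded width, Marx's theorem gives hardness. If they have bounded width, they yield an equivalent OMQ of bounded width. The proof needs no unravelings, diversifications, cores or second-order logic.
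\end{abstract}

\section{Introduction}

An ontology mediated query (OMQ) combines a database query with a logical theory, the ontology, from which further facts can be derived. We consider the language (GTGD, UCQ), in which the ontology is a set of guarded tuple generating dependencies and the query is a union of conjunctive queries. Evaluation in this language is decidable but \textsc{2ExpTime}-complete~\cite{CGK13}. Since an OMQ is normally small compared with the data, one asks for which classes $\QQ$ of OMQs the evaluation problem $\pOMQ(\QQ)$, parameterized by the size of the OMQ, is fixed-parameter tractable (fpt).

For recursively enumerable (r.e.) classes of bounded arity, and assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, the answer is bounded treewidth up to equivalence. This was shown by Grohe~\cite{Grohe07} for conjunctive queries, by Barcel\'o et al.~\cite{BFLP19} for description logic ontologies, and by Barcel\'o et al.~\cite{BDFLP20} for guarded TGDs. For unrestricted arity the basic result concerns $\pCSP(\HH)$, the constraint satisfaction problem (CSP) on the hypergraphs of a class $\HH$.

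\begin{theorem}[Marx~\cite{Marx13}]\label{thm:marx}
Let $\HH$ be an r.e.\ class of hypergraphs. If $\HH$ has bounded submodular width, then $\pCSP(\HH)$ is fpt. Otherwise it is not fpt, unless the Exponential Time Hypothesis fails.
\end{theorem}

Chen, Gottlob, Lanzinger and Pichler~\cite{CGLP20} carried this over to classes of queries, and Feier~\cite{Feier22} to classes of OMQs. Our subject is a new proof of Feier's theorem.

\smallskip\noindent
\textbf{Main Result (Feier~\cite{Feier22}).} Assume the Exponential Time Hypothesis. For every r.e.\ class $\QQ$ of OMQs from (GTGD, UCQ), the problem $\pOMQ(\QQ)$ is fpt if and only if $\QQ$ has bounded semantic submodular width.
\smallskip

The only earlier proof we know of is the one in~\cite{Feier22}; see also the survey~\cite{FeierRW}. Its main obstacle is that the query may use symbols which are not allowed in the data, so that the query cannot serve as its own canonical database. Substitutes, called characteristic databases, are built from query-initial databases, guarded unravelings and minimal diversifications. They give rise to equivalent OMQs called covers, which are computed by an encoding into guarded second-order logic. A further argument is needed because equivalent OMQs can have different characteristic databases.

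We start instead from what a reduction has to achieve. There is a natural product of a database with a CSP instance. We speak of a \emph{gadget} when the product entails the OMQ exactly if the instance is solvable. Equivalent OMQs have the same gadgets by definition, and it remains to show three things.
\begin{enumerate}
\item There are enough gadgets (Lemma~\ref{lem:exist}). This is the main step. It is proved by minimising two natural numbers, one after the other.
\item Gadgets can be enumerated, because being a gadget is a first-order validity (Lemmas~\ref{lem:commute} and~\ref{lem:re}).
\item If all gadgets of an OMQ have width at most $k$, the OMQ is equivalent to an explicit OMQ of width at most $k$ (Lemma~\ref{lem:approx}).
\end{enumerate}

Besides Theorem~\ref{thm:marx}, we use two facts about guarded TGDs from~\cite{BDFLP20}, stated as Theorem~\ref{thm:known}. The proof in~\cite{Feier22} also rests on all three. Otherwise we need only G\"odel's completeness theorem and the decidability of real arithmetic. No lemma of~\cite{Feier22} is assumed. We do not reprove the auxiliary results of that paper on covers and characteristic databases, since these objects no longer occur.

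Several ideas are borrowed. Pairing constants with CSP values is standard~\cite{Grohe07,CGLP20}, and the reduction in~\cite{Feier22} is a product too. Our first minimisation refines the query-initial databases of~\cite{Feier22}, which go back to~\cite{BFLP19}, by counting guarded sets as well as identified variables. Lowering submodular width by adding guards to a query is the idea behind Feier's covers, and approximations of bounded width appear in~\cite{BFLP19,BDFLP20}. Our notion of consistency is the pairwise consistency of~\cite{BFMY83}. Lemma~\ref{lem:commute} is a form of invariance under guarded bisimulation~\cite{ABN98}. It is close to the filtering and tagging construction that Carmeli, Lutz and Przyby{\l}ko~\cite{CLP26} use for TGDs as integrity constraints.

\section{Preliminaries}

\textbf{Structures, Databases.}
A \emph{schema} $\Sbf$ is a finite set of relation symbols. An \emph{$\Sbf$-structure} $A$ is a set of facts $R(\mathbf a)$ with $R\in\Sbf$, and $\dom(A)$ is the set of its constants. A \emph{database} is a finite structure. A set of constants is \emph{guarded} in $A$ if it is empty or all its elements occur together in one fact of $A$. We write $A\to B$ if there is a homomorphism from $A$ to $B$. Homomorphisms map guarded sets to guarded sets. Composition of maps is written as juxtaposition.

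\medskip\noindent
\textbf{Queries, Guarded TGDs.}
As in~\cite{Feier22}, queries are Boolean, and queries and rules contain no constants. A \emph{conjunctive query} (CQ) $p$ is identified with its set of atoms, and $\var(p)$ is its set of variables. A \emph{union of CQs} (UCQ) $q$ holds in $A$, written $A\models q$, if $p\to A$ for some CQ $p$ of $q$. A \emph{TGD} is a rule $\phi(\mathbf x,\mathbf y)\to\exists\mathbf z\,\psi(\mathbf x,\mathbf z)$ whose body $\phi$ and head $\psi$ are conjunctions of atoms. It is \emph{guarded} if its body is empty or has an atom, the \emph{guard}, that contains all variables of the body. GTGD is the language of finite sets of guarded TGDs, and GDLog is its fragment without existential variables.

\medskip\noindent
\textbf{Ontology Mediated Queries.}
An \emph{OMQ} is a triple $Q=(\Omc,\Sbf,q)$ consisting of an ontology $\Omc$ from GTGD, a data schema $\Sbf$ and a UCQ $q$. Both $\Omc$ and $q$ may use symbols outside $\Sbf$. For an $\Sbf$-database $D$ we write $D\models Q$ if $q$ holds in every model of $\Omc$ that contains $D$. For an infinite $\Sbf$-structure $A$ we write $A\models Q$ if $D\models Q$ for some finite $D\subseteq A$. Two OMQs with the same data schema $\Sbf$ are \emph{equivalent}, written $Q\equiv Q'$, if they agree on all $\Sbf$-databases. They then agree on all $\Sbf$-structures.

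Suppose that $\Omc$ is from GDLog. The \emph{chase} $\ch(A)$ is the least superset of $A$ closed under the rules of $\Omc$. It has the same constants and the same guarded sets as $A$, because every variable of a head occurs in the guard. A \emph{match} of $Q$ in $A$ is a homomorphism from a CQ of $q$ to $\ch(A)$, and $A\models Q$ iff there is a match in $A$. A homomorphism $\pi\colon A\to B$ is also a homomorphism from $\ch(A)$ to $\ch(B)$. So if $h$ is a match in $A$, then $\pi h$ is a match in $B$. In particular, $A\models Q$ and $A\to B$ imply $B\models Q$.

\medskip\noindent
\textbf{Structural Measures.}
A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ and a family $E$ of nonempty sets whose union is $V$. We consider hypergraphs up to isomorphism. A \emph{tree decomposition} of $H$ assigns subsets of $V$, called bags, to the nodes of a tree so that each edge is contained in a bag and the bags containing any given vertex form a subtree.

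The \emph{treewidth} $\TW(H)$ is the least $k$ such that some tree decomposition has all bags of size at most $k$. The \emph{submodular width} $\SMW(H)$ is the least real $k$ with the following property: for every monotone submodular $b\colon 2^V\to\mathbb R_{\ge0}$ with $b(\emptyset)=0$ and $b(e)\le1$ for all $e\in E$, some tree decomposition has $b(Y)\le k$ for all bags $Y$. Any such $b$ satisfies $b(Y)\le|Y|$, so $\SMW(H)\le\TW(H)\le|V|$.

Throughout, $\M$ stands for one of the two measures. Given $H$ and an integer $k$, it is decidable whether $\M(H)\le k$. Indeed, decompositions with at most $|V|+1$ nodes suffice, so $\SMW(H)\le k$ is a sentence of real arithmetic in the unknowns $b(Y)$.

The hypergraph of a CQ has the nonempty variable sets of its atoms as edges. We let $\M(Q)$ be the largest $\M$-width of the hypergraph of a CQ of $Q$. A class $\QQ$ has \emph{bounded semantic $\M$-width} if there is a $k$ such that each $Q\in\QQ$ is equivalent to some $Q'$ from (GTGD, UCQ) with $\M(Q')\le k$.

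\medskip\noindent
\textbf{CSPs, Parameterized Complexity.}
An \emph{instance} $I$ on $H=(V,E)$ gives, for each $e\in E$, a set $I_e$ of maps from $e$ to some set of values. A \emph{solution} is a map $s$ on $V$ with $s|_e\in I_e$ for all $e\in E$. Instances may be infinite. As inputs to algorithms they are finite and listed explicitly.

The problem $\pCSP(\HH)$ asks whether an instance on a hypergraph $H\in\HH$ has a solution, with parameter $|H|$. The problem $\pOMQ(\QQ)$ asks whether $D\models Q$ for an OMQ $Q\in\QQ$ and a database $D$ over its data schema, with parameter $|Q|$. As usual, membership in the class is promised. A problem is \emph{fpt} if inputs of size $N$ and parameter $\kappa$ can be decided in time $f(\kappa)N^{O(1)}$ with $f$ computable. The \emph{Exponential Time Hypothesis} (ETH) says that 3-SAT on $n$ variables has no $2^{o(n)}$-time algorithm. It enters only through Theorem~\ref{thm:marx}.

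\begin{theorem}[Barcel\'o et al.~\cite{BDFLP20}]\label{thm:known}
Let $Q=(\Omc,\Sbf,q)$ range over (GTGD, UCQ).
\begin{enumerate}
\item From $Q$ one can compute an equivalent OMQ from (GDLog, UCQ).
\item From $Q$ and an $\Sbf$-database $D$ one can compute a finite structure $C$ such that $D\models Q$ iff $C\models q$, in time $f(|Q|)\,|D|^{O(1)}$ with $f$ computable.
\end{enumerate}
\end{theorem}

We call the OMQ in Point~1 the \emph{rewriting} of $Q$. Nothing is assumed about its width.

\section{Normalizing OMQs: Gadgets and Approximations}\label{sec:norm}

This section attaches to each OMQ $Q$ a class of hypergraphs $\HH(Q)$, on which $Q$ can simulate CSP instances. We define the class in Section~\ref{sec:gadgets}, show that it is large enough in Section~\ref{sec:exist}, and enumerate it in Section~\ref{sec:enum}. Section~\ref{sec:approx} turns a bound on its width into an equivalent OMQ with the same bound.

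\subsection{Gadgets}\label{sec:gadgets}

Let $D$ be a database and $X\subseteq\dom(D)$. The hypergraph $H(D,X)$ has vertex set $X$, and its edges are the nonempty subsets of $X$ that are guarded in $D$. For an instance $I$ on $H(D,X)$, let $I_\emptyset$ consist of the empty map. We call $I$ \emph{consistent} if
\[
I_e=\{s|_e : s\in I_{e'}\}\qquad\text{for all guarded sets } e\subseteq e'\subseteq X .
\]
The case $e=\emptyset$ says that every $I_{e'}$ is nonempty.

Let $I$ be consistent and let $\pi\colon A\to D$ be a homomorphism. If $G$ is guarded in $A$, then $\pi(G)\cap X$ is guarded in $D$. A \emph{labelling} of $G$ is a map on $G$ of the form
\[
a\mapsto\bigl(a,\,s(\pi(a))\bigr)\qquad\text{with } s\in I_{\pi(G)\cap X},
\]
where $s(d)$ is read as a fixed symbol $*$ when $d\notin X$. Consistency gives the following.
\begin{quote}
$(\star)$ If $F\subseteq G$ are guarded in $A$, then the labellings of $F$ are exactly the restrictions to $F$ of the labellings of $G$.
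\end{quote}
For a structure $C$ with the same guarded sets as $A$, such as $A$ itself, we put
\[
C\otimes I=\{R(\lambda(\mathbf a)) : R(\mathbf a)\in C,\ \lambda\text{ a labelling of the set of entries of }\mathbf a\}.
\]
Projection to the first component is a homomorphism from $C\otimes I$ to $C$.

\begin{definition}\label{def:gadget}
Let $Q$ be an OMQ with data schema $\Sbf$, let $\pi\colon A\to D$ be a homomorphism of $\Sbf$-databases, and let $X\subseteq\dom(D)$. The tuple $(A,\pi,D,X)$ is a \emph{gadget} for $Q$ if, for every consistent instance $I$ on $H(D,X)$, finite or infinite,
\[
A\otimes I\models Q\iff I\text{ has a solution}.
\]
The \emph{hypergraph} of the gadget is $H(D,X)$. We write $\HH(Q)$ for the class of hypergraphs of gadgets for $Q$, and $\HH(\QQ)$ for $\bigcup_{Q\in\QQ}\HH(Q)$.
\end{definition}

The definition refers only to which structures entail $Q$. Hence $Q\equiv Q'$ implies $\HH(Q)=\HH(Q')$.

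\begin{example}\label{ex}
Let the ontology be empty. Let $D$ be a directed triangle, $X=\dom(D)$, $A=D$ and $\pi=\mathrm{id}$. If $q$ asks for a directed triangle, this is a gadget, since the triangles in $A\otimes I$ correspond to the solutions of $I$.

The range of a match does not always give a gadget in this way. Let $I$ be the instance that asks for a proper 2-colouring of the triangle. It is consistent and has no solution, and $A\otimes I$ is a directed 6-cycle.
\begin{enumerate}
\item Let $q$ ask for a directed walk of length three. Then $q$ has a match with range $X$, but it also holds in the 6-cycle. The product has separated two variables that were identified in $D$.
\item Let $q$ ask for a triangle again, but add a disjoint second triangle to $A=D$, keeping $X$. The second triangle survives in the product, which therefore has a match that avoids $X$.
\end{enumerate}
\end{example}

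\subsection{Finding Gadgets}\label{sec:exist}

Each of the two failures in Example~\ref{ex} is ruled out by one extremal choice.

\begin{lemma}\label{lem:exist}
Let $Q=(\Omc,\Sbf,q)$ be from (GDLog, UCQ) and let $D_0$ be an $\Sbf$-database with $D_0\models Q$. Then there are an $\Sbf$-database $D\to D_0$ and a match $g$ in $D$ such that $H(D,\ran(g))\in\HH(Q)$.
\end{lemma}

\begin{proof}
All databases in this proof are over $\Sbf$. The \emph{weight} of a match $h\colon p\to\ch(B)$ is
\begin{align*}
w(h)={}&\bigl|\{(x,y)\in\var(p)^2 : h(x)=h(y)\}\bigr|\\
&+\bigl|\{Y\subseteq\var(p) : h(Y)\text{ is guarded in }B\}\bigr|.
\end{align*}
If $h$ is composed with a homomorphism $B\to B'$, every pair and every set that was counted is still counted. For a database $B\models Q$, let $w(B)$ be the largest weight of a match in $B$.

\smallskip\noindent
\emph{First choice.} Among the databases $D$ with $D\to D_0$ and $D\models Q$, choose one with $w(D)$ least.
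\smallskip

Say that a set $Z\subseteq\dom(D)$ \emph{lifts along} a homomorphism $\tau\colon B\to D$ if there is a map $\sigma\colon Z\to\dom(B)$ with $\tau\sigma=\mathrm{id}_Z$ that sends every subset of $Z$ guarded in $D$ to a set guarded in $B$.

\smallskip\noindent
\emph{Second choice.} Among the homomorphisms $\pi\colon A\to D$ from databases $A\models Q$, choose one along which the fewest sets lift.
\smallskip

Let $h\colon p\to\ch(A)$ be a match of weight $w(A)$. Put $g=\pi h$ and $X=\ran(g)$. Since $A$ was a candidate in the first choice,
\[
w(g)\le w(D)\le w(A)=w(h)\le w(g).
\]
So the same pairs and sets are counted for $g$ and for $h$. As the pairs agree, $g(x)\mapsto h(x)$ is a well-defined map on $X$, and it is a right inverse of $\pi$. As the sets agree, it sends each guarded $e\subseteq X$ to a guarded set, namely $h(g^{-1}(e))$. Thus $X$ lifts along $\pi$.

We show that $(A,\pi,D,X)$ is a gadget. Let $I$ be a consistent instance on $H(D,X)$. If $s$ is a solution, then $a\mapsto(a,s(\pi(a)))$ is a homomorphism from $A$ to $A\otimes I$, and so $A\otimes I\models Q$.

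Conversely, suppose that $B\models Q$ for a finite $B\subseteq A\otimes I$, and let $\rho\colon B\to A$ be the projection. A set that lifts along $\pi\rho$ by a map $\sigma$ lifts along $\pi$ by $\rho\sigma$. By the second choice, exactly the same sets therefore lift along $\pi\rho$ and along $\pi$. In particular $X$ lifts along $\pi\rho$, say by $\sigma$. Write $\sigma(d)=(a_d,s(d))$ for $d\in X$, so that $\pi(a_d)=d$.

Let $e$ be an edge of $H(D,X)$. The set $\sigma(e)$ lies in one fact of $A\otimes I$. That fact arises from a guarded set $G$ of $A$ and some $t\in I_{\pi(G)\cap X}$. For each $d\in e$ we then have $a_d\in G$ and $s(d)=t(d)$. Hence $e\subseteq\pi(G)\cap X$ and $s|_e=t|_e\in I_e$. So $s$ is a solution of $I$. \qed
\end{proof}

\subsection{Enumerating Gadgets}\label{sec:enum}

We need not carry out the two choices effectively. It is enough to recognise gadgets, and for this we first observe that the product commutes with the chase.

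\begin{lemma}\label{lem:commute}
Let $\Omc$ be from GDLog, let $\pi\colon A\to D$ be a homomorphism, and let $I$ be a consistent instance on $H(D,X)$. Then $\ch(A\otimes I)=\ch(A)\otimes I$.
\end{lemma}

\begin{proof}
`$\subseteq$': The right side contains $A\otimes I$, so it suffices to show that it is closed under the rules. Let $v$ map the body of a rule into $\ch(A)\otimes I$. Its first component $u$ maps the body, and hence the head, into $\ch(A)$. The guard contains all variables, so $v=\lambda u$ for a labelling $\lambda$ of $\ran(u)$. (For an empty body, all three maps are empty.) By $(\star)$, $v$ maps the head into $\ch(A)\otimes I$.

`$\supseteq$': We show by induction on the derivation of a fact $\alpha\in\ch(A)$ that all its labelled copies are in $\ch(A\otimes I)$. This is clear for $\alpha\in A$. Otherwise $\alpha$ is produced by a rule and a map $u$ that sends the body to facts derived earlier. The set $\ran(u)$ is guarded. By $(\star)$, any labelling of the constants of $\alpha$ extends to a labelling $\lambda$ of $\ran(u)$, and $\lambda u$ sends the body to labelled copies of the earlier facts. These are in $\ch(A\otimes I)$ by induction, so the rule produces $\lambda(\alpha)$. \qed
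\end{proof}

\begin{lemma}\label{lem:re}
The set of pairs $(Q,\Gamma)$, where $Q$ is from (GTGD, UCQ) and $\Gamma$ is a gadget for $Q$, is r.e.
\end{lemma}

\begin{proof}
Replacing $Q$ by its rewriting does not change the gadgets, so let $Q=(\Omc,\Sbf,q)$ be from (GDLog, UCQ). Given $\Gamma=(A,\pi,D,X)$, regard the instances on $H(D,X)$ as first-order structures with one $|e|$-ary relation $I_e$ for each edge $e$. Consistency and solvability are expressed by first-order sentences $\mathit{Con}$ and $\mathit{Sol}$.

For consistent $I$, Lemma~\ref{lem:commute} shows that $A\otimes I\models Q$ iff some CQ $p$ of $q$ has a homomorphism to $\ch(A)\otimes I$. Such a homomorphism amounts to a match $h\colon p\to\ch(A)$ together with a labelling $\lambda_\alpha$ of the constants of $h(\alpha)$ for each atom $\alpha\in p$, such that $\lambda_\alpha(h(x))=\lambda_\beta(h(x))$ whenever $x$ occurs in both $\alpha$ and $\beta$. For fixed $h$, these labellings exist iff certain relations $I_e$ contain tuples that agree in certain positions. This is a first-order condition on $I$. Let $\mathit{Ent}$ be the disjunction of these conditions over the finitely many matches in $A$.

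Now $\Gamma$ is a gadget iff $\mathit{Con}\to(\mathit{Ent}\leftrightarrow\mathit{Sol})$ holds in all structures, finite or infinite. This sentence is computable from $Q$ and $\Gamma$, and the valid sentences are r.e.\ by the completeness theorem. \qed
\end{proof}

\subsection{Approximations}\label{sec:approx}

Let $Q=(\Omc,\Sbf,q)$ be from (GDLog, UCQ), and let $n$ be the largest number of variables in a CQ of $q$. Take fresh symbols $P_1,\dots,P_n$, where $P_j$ has arity $j$. Let $\Omc^+$ consist of $\Omc$ and all rules
\[
R(x_1,\dots,x_m)\to P_j(x_{i_1},\dots,x_{i_j})
\]
with $R\in\Sbf$ of arity $m$, $1\le j\le n$ and $i_1,\dots,i_j\in\{1,\dots,m\}$. On an $\Sbf$-database, the only effect of the new rules is to make $P_j$ true of the $j$-tuples whose entries form a guarded set.

\begin{definition}
For an integer $k\ge1$, the \emph{$k$-approximation} of $Q$ is $Q_k=(\Omc^+,\Sbf,q_k)$. Here $q_k$ is the union of all CQs $p'$, over the symbols of $q$ and $P_1,\dots,P_n$ and with variables among $z_1,\dots,z_n$, such that
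\begin{enumerate}
\item $p\to p'$ for some CQ $p$ of $q$, and
\item the hypergraph of $p'$ has $\M$-width at most $k$.
\end{enumerate}
If there is no such CQ, $q_k$ is a single atom with a fresh unary symbol.
\end{definition}

The OMQ $Q_k$ is computable from $Q$ and $k$, and $\M(Q_k)\le k$.

\begin{lemma}\label{lem:approx}
If $\M(H)\le k$ for all $H\in\HH(Q)$, then $Q\equiv Q_k$.
\end{lemma}

\begin{proof}
By Condition~1, every $\Sbf$-database that entails $Q_k$ entails $Q$. Conversely, let $D_0\models Q$. Take $D\to D_0$ and $g\colon p\to\ch(D)$ from Lemma~\ref{lem:exist}, and let $X=\ran(g)$, so that $|X|\le n$. Form $p'$ by adding to $g(p)$ a fact $P_j(d_1,\dots,d_j)$ for each $j$-element edge $\{d_1,\dots,d_j\}$ of $H(D,X)$.

The constants of each fact of $g(p)$ form a guarded set in $D$. So the hypergraph of $p'$ is exactly $H(D,X)$, which belongs to $\HH(Q)$. Up to renaming, $p'$ is therefore a CQ of $q_k$. It is contained in the chase of $D$ under $\Omc^+$. Hence $D\models Q_k$, and so $D_0\models Q_k$. \qed
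\end{proof}

\section{Main Results}\label{sec:main}

We prove Feier's theorem with an intermediate condition on gadgets.

\begin{theorem}[Main Result]\label{thm:main}
Assume ETH. For an r.e.\ class $\QQ$ of OMQs from (GTGD, UCQ), the following are equivalent:
\begin{enumerate}
\item $\pOMQ(\QQ)$ is fpt;
\item $\HH(\QQ)$ has bounded submodular width;
\item $\QQ$ has bounded semantic submodular width.
\end{enumerate}
\end{theorem}

\subsection{The Reduction from CSPs}

A gadget is already a reduction for one hypergraph. To find the gadget within a computable time bound, we pass to a subclass.

\begin{lemma}\label{lem:red}
Let $\QQ$ be an r.e.\ class of OMQs from (GTGD, UCQ) such that $\pOMQ(\QQ)$ is fpt. If $\HH(\QQ)$ has unbounded $\M$-width, then it has a decidable subclass $\HH'$ of unbounded $\M$-width such that $\pCSP(\HH')$ is fpt.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:re} we can enumerate the pairs $(Q,\Gamma)$ with $Q\in\QQ$ and $\Gamma$ a gadget for $Q$. For each $i\ge1$, select the first pair whose hypergraph has $\M$-width greater than $i$, and call this hypergraph $H_i$. Let $\HH'=\{H_i:i\ge1\}$. Since $H_i$ has more than $i$ vertices, a hypergraph $H=(V,E)$ is in $\HH'$ iff it is isomorphic to some $H_i$ with $i<|V|$. So $\HH'$ is decidable. For $H\in\HH'$ the same search finds an OMQ $Q\in\QQ$ and a gadget $(A,\pi,D,X)$ for $Q$ with hypergraph $H$, in time bounded by a computable function of $|H|$.

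Let $I$ be a finite instance on $H$. For edges $e\subseteq e'$, delete from $I_{e'}$ the maps whose restriction is not in $I_e$, and from $I_e$ the maps with no extension in $I_{e'}$. Repeat until nothing changes. This takes polynomial time and preserves the solutions. If some $I_e$ has become empty, reject. Otherwise $I$ is now consistent, so it has a solution iff $A\otimes I\models Q$. The database $A\otimes I$ has at most $|A|\cdot|I|$ facts. We construct it and apply the algorithm for $\pOMQ(\QQ)$. \qed
\end{proof}

\subsection{Proof of the Characterization}

Let $\UU_k$ be the class of \emph{all} OMQs from (GTGD, UCQ) of submodular width at most $k$. For an integer $k$ this class is decidable. The following upper bound is obtained in the same way in~\cite{Feier22}.

\begin{lemma}\label{lem:upper}
For every integer $k$, $\pOMQ(\UU_k)$ is fpt.
\end{lemma}

\begin{proof}
Compute the structure $C$ of Theorem~\ref{thm:known}(2). For each CQ $p$ of the query, look up the nullary atoms of $p$ in $C$. What remains of the question whether $p\to C$ is a CSP instance on the hypergraph of $p$, and Theorem~\ref{thm:marx} applies. \qed
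\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Take $\M=\SMW$.

`$1\Rightarrow2$': Otherwise Lemma~\ref{lem:red} gives a class $\HH'$ that contradicts Theorem~\ref{thm:marx}.

`$2\Rightarrow3$' and `$2\Rightarrow1$': Let the integer $k\ge1$ bound the width of $\HH(\QQ)$. For $Q\in\QQ$ with rewriting $Q'$ we have $\HH(Q')=\HH(Q)$. Lemma~\ref{lem:approx} gives $Q\equiv Q'_k\in\UU_k$, which proves Statement~3. As $Q'_k$ is computable from $Q$, Lemma~\ref{lem:upper} gives Statement~1.

`$3\Rightarrow2$': Choose an integer $k$ such that every OMQ in $\QQ$ is equivalent to one in $\UU_k$. Then $\HH(\QQ)\subseteq\HH(\UU_k)$. The class $\UU_k$ is r.e., and it satisfies Statement~1 by Lemma~\ref{lem:upper}. Applying `$1\Rightarrow2$' to $\UU_k$ shows that $\HH(\UU_k)$ has bounded submodular width. \qed
\end{proof}

\section{The Bounded Arity Case}

The same lemmas give the criterion of~\cite{BDFLP20}. In place of the lower bound of Theorem~\ref{thm:marx} we use Grohe's theorem~\cite{Grohe07}, in its form for hypergraphs (see~\cite{Marx13}): if $\mathrm{FPT}\ne\mathrm W[1]$ and $\HH$ is an r.e.\ class of hypergraphs with bounded edge size and unbounded treewidth, then $\pCSP(\HH)$ is not fpt.

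\begin{theorem}[Barcel\'o et al.~\cite{BDFLP20}]
Assume $\mathrm{FPT}\ne\mathrm W[1]$. Let $\QQ$ be an r.e.\ class of OMQs from (GTGD, UCQ) whose data schemas have arity at most $r$. Then $\pOMQ(\QQ)$ is fpt iff $\QQ$ has bounded semantic treewidth.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with $\M=\TW$. The edges of the hypergraphs in $\HH(\QQ)$ are guarded sets of databases over the data schemas. They have size at most $r$, so Grohe's theorem applies in `$1\Rightarrow2$'. Replace $\UU_k$ by the decidable class of all OMQs that have treewidth at most $k$ and a data schema of arity at most $r$. This class is contained in $\UU_k$, so Lemma~\ref{lem:upper} covers it. \qed
\end{proof}

\section{Conclusions and Future Work}

The fpt border for guarded OMQs is determined by the hypergraphs on which an OMQ can simulate CSPs. The proof never has to describe the databases that carry out the simulation. Their existence follows from two minimisations, and the completeness theorem is enough to find them.

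As in~\cite{Feier22}, the passage from bounded semantic width to tractability goes through the lower bound. It shows that a suitable approximation is equivalent to the given OMQ, but does not say how its width compares with the semantic width. It would be useful to determine this relation for individual OMQs. Another question is whether gadgets can be adapted to counting and enumeration for queries with answer variables.

\end{document}
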